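\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\alg}{\operatorname{alg}}
\newcommand{\cmax}{C^*_{\max}}

\begin{document}

\title{An elementary proof of the operator space spectral radius formula for commuting tuples}
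\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Scherer, Shalit and Shamovich proved that, on commuting $d$-tuples of operators, both spectral radii attached to an operator space structure on $\bC^d$ are equal to the largest norm of a point in the joint spectrum.
We give a short proof of their theorem.
If $X$ is a commuting tuple, then the $n$th power of $\sum_j X_j \otimes Y_j$ is a sum of at most $(n+1)^d$ elementary tensors.
The triangle inequality, applied in an Auerbach basis, bounds the spectral radius of this power up to the factor $(n+1)^d$, and the factor disappears on taking $n$th roots.
The proof uses no analytic functional calculus, no similarity theorem and no NC function theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

For an element $a$ of a commutative unital Banach algebra, Gelfand theory gives two expressions for the spectral radius:
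\begin{equation}\label{eq:gelfand}
\rho(a) = \lim_{n \to \infty} \|a^n\|^{1/n} = \max\{|\psi(a)| : \psi \text{ is a character}\}.
\end{equation}
For a commuting tuple $X = (X_1, \ldots, X_d)$, every norm on $\bC^d$ provides an analogue of the last expression, namely the largest norm of a point in the joint spectrum $\sigma(X)$.
Matching limit formulas were found by M\"uller and So\l{}tysiak \cite{MS} for the Euclidean norm and Hilbert space operators, where the limit is the joint spectral radius of Bunce \cite{Bunce}, by So\l{}tysiak \cite{Sol} for the $\ell^\infty$ norm, and by M\"uller \cite{Mul97} for the $\ell^p$ norms.

Shalit and Shamovich \cite{SS} attached two spectral radii, $\rho_\cE$ and $\rho^{\min}_\cE$, to each operator space structure $\cE$ on $\bC^d$.
These are defined for all operator tuples, and Tornes \cite{Tornes} has shown that either one determines $\cE$.
Commuting tuples, however, detect only the norm of $\cE$.
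For $\rho_\cE$ and commuting matrices this was noticed in \cite{SS}.
The general statement is the first main theorem of Scherer, Shalit and Shamovich \cite[Theorems 3.2 and 4.4]{SSS}, and the purpose of this note is to give it a simpler proof.

\begin{thmA}[Theorem \ref{thm:main}]\label{thm:A}
Suppose that $\cE$ is a quantization of a normed space $V = (\bC^d, \|\cdot\|_V)$. Every commuting tuple $X \in B(\cK)^d$ satisfies
\[
\rho_\cE(X) = \rho^{\min}_\cE(X) = \max_{\lambda \in \sigma(X)} \|\lambda\|_V .
\]
\end{thmA}

The version for the Taylor spectrum, which is also contained in \cite{SSS}, is recovered in Corollary \ref{cor:taylor}.

In \cite{SSS}, the upper bound for $\rho_\cE(X)$ is obtained by showing, with Vasilescu's Martinelli formula, that the Taylor functional calculus is completely bounded, and then passing to an algebra of NC functions.
The lower bound goes through the similarity theorem of \cite{SS}, and $\rho^{\min}_\cE(X)$ is computed with a formula of Berger--Wang type.
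We need none of these tools.
Both lower bounds come from applying a character, and both upper bounds come from the following inequality, in which no operator space appears.

\begin{thmA}[Theorem \ref{thm:upper}]\label{thm:B}
If $X \in B(\cK)^d$ is commuting and $Y \in B(\cL)^d$ is arbitrary, then
\[
\rho\Big(\sum_{j=1}^d X_j \otimes Y_j\Big) \leq \max_{\lambda \in \sigma(X)} \Big\|\sum_{j=1}^d \lambda_j Y_j \Big\| .
\]
\end{thmA}

The inequality itself is not new.
It can be deduced from the invertibility theorems of Bochner and Phillips \cite{BP} and Allan \cite{Allan}, or from Harte's spectral mapping theorem for tensor products \cite{Harte}.
Those results are usually proved by analyzing one-sided ideals of a noncommutative Banach algebra, and we do not use them.
Our contribution is the reduction of Theorem \ref{thm:A} to Theorem \ref{thm:B}, and a direct proof of the latter from \eqref{eq:gelfand} and the triangle inequality.

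The ingredients of this proof are familiar.
Choosing a basis of maximal determinant is the standard proof of Auerbach's lemma.
Absorbing the dimension of a space of polynomials into an $n$th root is a common device in polynomial approximation \cite{Siciak} and in work on joint spectral radii \cite{Mul97,PJ}.
Estimates for products of commuting elements, like the one in Lemma \ref{lem:rank}, appear in \cite{Sol} and \cite[Section 5]{ST}.
The cyclic shift in Lemma \ref{lem:compare} is the one used by Tornes in \cite[Theorem 3.1]{Tornes}.

\subsection{Definitions and notation}

Hilbert spaces are complex and nonzero, and tensor products of operators are spatial.
For a $d$-tuple of operators $Y$, a point $\lambda \in \bC^d$ and a word $w = w_1 \cdots w_n$ in the letters $1, \ldots, d$, we put $Y(\lambda) = \sum_j \lambda_j Y_j$ and $Y^w = Y_{w_1} \cdots Y_{w_n}$.

A {\em quantization} of $V = (\bC^d, \|\cdot\|_V)$ is an operator space structure $\cE$ on $\bC^d$ whose norm on the first level is $\|\cdot\|_V$.
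Fix a complete isometry $\cE \to B(\cH)$ and let $Q_j$ be the image of the standard basis vector $e_j$.
The unital C*-algebra $\cmax(\cE)$ is generated by the range of a complete isometry $\iota \colon \cE \to \cmax(\cE)$, and has the following defining property: every complete contraction $\cE \to B(\cM)$ is of the form $\pi \circ \iota$ for a unital $*$-representation $\pi$ on $\cM$ (see \cite[Chapter 8]{Pisier}).
We represent $\cmax(\cE)$ faithfully on a Hilbert space and put $q_j = \iota(e_j)$.
Thus
\begin{equation}\label{eq:isom}
\|q(\lambda)\| = \|Q(\lambda)\| = \|\lambda\|_V , \qquad \lambda \in \bC^d .
\end{equation}
Given $X \in B(\cK)^d$, set
\begin{equation}\label{eq:TP}
T = \sum_{j=1}^d X_j \otimes q_j , \qquad
P_n = \sum_{|w| = n} X^w \otimes Q_{w_1} \otimes \cdots \otimes Q_{w_n} .
\end{equation}
The {\em spectral radius} and the {\em minimal spectral radius} of $X$ with respect to $\cE$ are defined in \cite{SS} by
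\[
\rho_\cE(X) = \rho(T) = \lim_{n \to \infty} \|T^n\|^{1/n} , \qquad
\rho^{\min}_\cE(X) = \lim_{n \to \infty} \|P_n\|^{1/n} .
\]

When $X$ is commuting, $\cA_X$ denotes the norm closed unital algebra that it generates.
The {\em joint spectrum} $\sigma(X)$ is the nonempty compact set of all points $\psi(X) = (\psi(X_1), \ldots, \psi(X_d))$, where $\psi$ is a character of $\cA_X$.
A character $\psi$ of a commutative unital operator algebra $\cA \subset B(\cK)$ is contractive, and it induces a homomorphism
\[
\cA \otimes_{\alg} B(\cL) \to B(\cL), \qquad S = \sum_i a_i \otimes b_i \mapsto S_\psi := \sum_i \psi(a_i) b_i .
\]

\section{Tensors with commuting coefficients}\label{sec:upper}

We begin with a rough estimate, which loses a factor equal to the number of terms in the tensor.

\begin{lemma}\label{lem:rank}
Let $\cA \subset B(\cK)$ be a commutative, norm closed, unital algebra, and let $S \in \cA \otimes_{\alg} B(\cL)$ be a sum of at most $N$ elementary tensors.
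If $\|S_\psi\| \leq M$ for every character $\psi$ of $\cA$, then $\rho(S) \leq NM$.
\end{lemma}

\begin{proof}
We may assume that $S \neq 0$, so that $S \in \cA \otimes W$ for a subspace $W \subset B(\cL)$ of dimension $m$, where $1 \leq m \leq N$.
Choose $b_1, \ldots, b_m$ in the closed unit ball of $W$ so as to maximize $|\det(b_1, \ldots, b_m)|$, computed in some fixed coordinates.
The maximum is positive, so these vectors form a basis.
Replacing $b_i$ by a unit vector $\sum_l c_l b_l$ multiplies the determinant by $c_i$, which forces $|c_i| \leq 1$.
By homogeneity,
\[
|c_i| \leq \Big\| \sum_{l=1}^m c_l b_l \Big\| \qquad \text{for all } c \in \bC^m \text{ and all } i .
\]
Write $S = \sum_{i=1}^m a_i \otimes b_i$ with $a_i \in \cA$.
Then $|\psi(a_i)| \leq \|S_\psi\| \leq M$ for every character $\psi$.
Given $s > M$, formula \eqref{eq:gelfand} therefore provides a constant $C$ such that $\|a_i^k\| \leq C s^k$ for all $i$ and all $k \geq 0$.
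A product $a_{i_1} \cdots a_{i_k}$ can be rearranged as $a_1^{k_1} \cdots a_m^{k_m}$ with $k_1 + \cdots + k_m = k$, so its norm is at most $C^m s^k$.
Hence
\[
\|S^k\| \leq \sum_{i_1, \ldots, i_k = 1}^m \|a_{i_1} \cdots a_{i_k}\| \, \|b_{i_1} \cdots b_{i_k}\| \leq m^k C^m s^k .
\]
Taking $k$th roots gives $\rho(S) \leq ms \leq Ns$, and we let $s$ decrease to $M$.
\end{proof}

The loss is removed by applying the lemma to high powers.

\begin{theorem}\label{thm:upper}
Let $X \in B(\cK)^d$ be commuting, let $Y \in B(\cL)^d$, and put $S = \sum_j X_j \otimes Y_j$. Then
\[
\rho(S) \leq r := \max_{\lambda \in \sigma(X)} \|Y(\lambda)\| .
\]
\end{theorem}

\begin{proof}
In the expansion $S^n = \sum_{|w|=n} X^w \otimes Y^w$, each $X^w$ is a monomial $X_1^{\alpha_1} \cdots X_d^{\alpha_d}$ with $0 \leq \alpha_j \leq n$.
Collecting the terms that have the same exponents, we see that $S^n$ is a sum of at most $(n+1)^d$ elementary tensors in $\cA_X \otimes_{\alg} B(\cL)$.
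For every character $\psi$ of $\cA_X$, the operator $(S^n)_\psi = Y(\psi(X))^n$ has norm at most $r^n$.
By Lemma \ref{lem:rank},
\[
\rho(S)^n = \rho(S^n) \leq (n+1)^d \, r^n .
\]
Now take $n$th roots and let $n \to \infty$.
\end{proof}

\begin{remark}
The norm of the tensor product entered only through the inequality $\|a \otimes b\| \leq \|a\| \|b\|$.
The same two proofs therefore work in the projective tensor product of a commutative unital Banach algebra with an arbitrary Banach algebra.
This explains why the matrix norms of $\cE$ have no effect on the spectral radius of a commuting tuple.
\end{remark}

\section{The spectral radii of a commuting tuple}

\subsection{The spectral radius formula}

The inequality $\rho^{\min}_\cE \leq \rho_\cE$ is recorded in \cite{SS} as a consequence of the fact that the Haagerup tensor norm dominates the minimal one.
To keep this note self-contained, we verify it from the definitions.

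\begin{lemma}\label{lem:compare}
For every $X \in B(\cK)^d$ and every $n \geq 1$, the operators in \eqref{eq:TP} satisfy $\|P_n\| \leq \|T^n\|$.
\end{lemma}

\begin{proof}
Let $U$ be the unitary on $\cH^{\otimes n}$ sending $h_1 \otimes \cdots \otimes h_n$ to $h_n \otimes h_1 \otimes \cdots \otimes h_{n-1}$, and put $R_j = (Q_j \otimes I \otimes \cdots \otimes I) U$.
Conjugation by $U$ moves an operator from one tensor factor to the next, and $U^n = I$, so $R^w = Q_{w_1} \otimes \cdots \otimes Q_{w_n}$ whenever $|w| = n$.
Since $U$ is unitary, $e_j \mapsto R_j$ is a complete isometry on $\cE$, and so $R_j = \pi(q_j)$ for a $*$-representation $\pi$ of $\cmax(\cE)$.
The $*$-homomorphism $\id \otimes \pi$ on $B(\cK) \otimes_{\min} \cmax(\cE)$ is contractive and maps $T^n$ to $P_n$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cE$ be a quantization of $V = (\bC^d, \|\cdot\|_V)$ and let $X \in B(\cK)^d$ be commuting. Then
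\[
\rho_\cE(X) = \rho^{\min}_\cE(X) = r := \max_{\lambda \in \sigma(X)} \|\lambda\|_V .
\]
\end{theorem}

\begin{proof}
Choose a character $\psi$ of $\cA_X$ such that $\lambda = \psi(X)$ has norm $r$.
For unit vectors $\xi, \eta \in \cH^{\otimes n}$, consider
\[
a = \sum_{|w| = n} \big\langle (Q_{w_1} \otimes \cdots \otimes Q_{w_n}) \xi, \eta \big\rangle X^w \in \cA_X .
\]
Since $\langle a x, y \rangle = \langle P_n (x \otimes \xi), y \otimes \eta \rangle$ for $x, y \in \cK$, we have $\|a\| \leq \|P_n\|$.
It follows that
\[
|\langle Q(\lambda)^{\otimes n} \xi, \eta \rangle| = |\psi(a)| \leq \|P_n\| .
\]
By \eqref{eq:isom}, the supremum of the left hand side over $\xi$ and $\eta$ is $\|Q(\lambda)\|^n = r^n$.
Together with Lemma \ref{lem:compare}, this gives
\[
r \leq \|P_n\|^{1/n} \leq \|T^n\|^{1/n} \qquad \text{for all } n \geq 1 .
\]
The right hand side converges to $\rho(T)$, and $\rho(T) \leq r$ by \eqref{eq:isom} and Theorem \ref{thm:upper} with $Y = q$.
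Thus both sequences converge to $r$.
\end{proof}

\subsection{The Taylor spectrum}

The proof of Theorem \ref{thm:A} is complete.
To restate it in terms of the Taylor spectrum $\sigma_T(X)$, we quote a basic property of that set \cite{Taylor1,Taylor2} (see also \cite[Section 25]{MulBook}): for a commuting tuple $X$, the set $\sigma_T(X)$ is nonempty and compact, and for every polynomial $f$ the spectrum of the operator $f(X)$ is $f(\sigma_T(X))$.
We need this only for linear $f$.
That the two joint spectra have the same radius is well known; see Ch\=o and \.Zelazko \cite{CZ}.

\begin{corollary}\label{cor:taylor}
Theorem \ref{thm:main} remains true with $\sigma_T(X)$ in place of $\sigma(X)$.
In particular, if $B_V$ is the open unit ball of $V$, then the conditions $\rho_\cE(X) < 1$, $\sigma(X) \subset B_V$ and $\sigma_T(X) \subset B_V$ are equivalent.
\end{corollary}

\begin{proof}
For $f \in V^*$, the quoted property and \eqref{eq:gelfand} give
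\[
\max_{\lambda \in \sigma_T(X)} |f(\lambda)| = \rho(f(X)) = \max_{\lambda \in \sigma(X)} |f(\lambda)| .
\]
Taking the supremum over $\|f\|_{V^*} \leq 1$ shows that $\|\cdot\|_V$ has the same maximum on $\sigma_T(X)$ as on $\sigma(X)$.
Both assertions now follow from Theorem \ref{thm:main}.
\end{proof}

\end{document}
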